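\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A polynomial threshold for comma-free codes of even length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A comma-free code of length $n$ has at most as many words as there are primitive necklaces of length $n$. This bound is attained over every alphabet when $n$ is odd, but fails over large alphabets when $n$ is even. The smallest number of letters known to force failure, obtained by Tang, Golomb and Graham in 1987, is $n^{O(\log n)}$. We prove that polynomially many letters suffice. The proof shows that a code attaining the bound yields tournament codes whose vertices are long blocks of letters.
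\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an alphabet of $\sigma$ letters. A set $C\subseteq A^n$ is \emph{comma-free} if no word of $C$ occurs in a product of two words of $C$ except as the first or the last $n$ letters. Write $W_n(\sigma)$ for the largest size of such a set. Golomb, Gordon and Welch \cite{GGW} proved that
\begin{equation}\label{Witt}
W_n(\sigma)\le M_n(\sigma)=\frac1n\sum_{e\mid n}\mu(e)\,\sigma^{n/e},
\end{equation}
and raised the problem of deciding when equality holds. The number $M_n(\sigma)$ counts primitive necklaces, and is also Witt's dimension for the degree $n$ part of the free Lie algebra on $\sigma$ generators. For odd $n$, Eastman \cite{E} showed that equality always holds. See \cite{Sch} and \cite{PR} for the connection with Lie bases, and \cite{L} for a survey.

For even $n$ the inequality is strict when the alphabet is large enough. This was proved for $\sigma>3^{n/2}$ in \cite{GGW}, for $\sigma>2^{n/2}+n/2$ by Jiggs \cite{J}, and for $\sigma>n^{c\log n}$, with $c$ a constant, by Tang, Golomb and Graham \cite{TGG}. To our knowledge the last bound has not been improved, and it has remained open whether polynomially many letters are enough. We show that they are.

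\begin{thm}\label{Main}
If $n$ is even and $\sigma\ge (7n)^{17}$, then $W_n(\sigma)<M_n(\sigma)$.
\end{thm}

Let $t(N)$ be the largest order of a tournament whose arc set is a union of at most $N$ sets of the form $U\times V$. Equivalently, $t(N)$ is the largest size of a $\{0,1,*\}$ tournament code of length $N$; see \cite{vL}, \cite{CSS}. The argument of \cite{TGG} has two steps: equality in \eqref{Witt} forces $\sigma\le t(n/2)+n/2$, and $t(N)\le N^{O(\log N)}$. We keep the second step. Theorem~\ref{Main} comes from the following version of the first, in which a $d$th root appears.

\begin{thm}\label{Root}
Let $d\ge1$, and let $n\ge 2d+6$ be even. If $W_n(\sigma)=M_n(\sigma)$, then
\[
\sigma-1\le d\;2^{24d+21}\,n^{10}\,\bigl(t(n/2)+n/2\bigr)^{1/d}.
\]
\end{thm}

The proofs in \cite{J} and \cite{TGG} examine the necklaces with two letters at opposite points and zeros elsewhere. We replace the two letters by blocks. A codeword may then begin in the interior of a block, and such a pair of blocks gives no arc of a tournament. Our task is to find a large family of blocks in which this never happens.

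\section{Preliminary results}

Two words are \emph{conjugate} if one is a cyclic shift of the other, and a word of length $n$ is \emph{primitive} if its $n$ cyclic shifts are distinct. For $C\subseteq A^n$, let $P$ be the set of nonempty proper prefixes of words of $C$, and let $S$ be the set of their nonempty proper suffixes. Part (1) below restates the definition, and Part (2) is the proof of \eqref{Witt}.

\begin{prop}[\cite{GGW}]\label{Basic}\leavevmode
\begin{enumerate}
\item $C$ is comma-free if and only if no word of $C$ has the form $xy$ with $x\in S$ and $y\in P$.
\item A comma-free code consists of primitive words, no two of them conjugate. It has $M_n(\sigma)$ words if and only if it contains a conjugate of every primitive word of length $n$.
\end{enumerate}
\end{prop}

The next estimate is the quasi-polynomial bound of \cite{TGG}; see also \cite{vL}. We include the halving argument in order to fix the constants.

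\begin{prop}\label{Halving}
If $N<2^h$ for an integer $h\ge0$, then $t(N)\le 2^{h(h+1)/2}$.
\end{prop}

\begin{proof}
We use induction on $h$, starting from $t(0)=1$. Let $h\ge1$, and let the arc set of a tournament be $\bigcup_{i=1}^N U_i\times V_i$. For $k\ne i$, one of $U_i\cap V_k$ and $V_i\cap U_k$ is empty, since otherwise two vertices would be joined in both directions. Hence $U_k\times V_k$ supplies arcs inside at most one of the sets $U_i$, $V_i$. Also $U_i\times V_i$ supplies arcs inside neither.

Thus for each $i$ we may choose one of $U_i$, $V_i$ whose internal arcs are covered by at most $(N-1)/2<2^{h-1}$ of the products. The chosen set has at most $2^{h(h-1)/2}$ elements. Every arc has an end in a chosen set, so at most one vertex lies outside all of them. The order of the tournament is therefore at most $1+N2^{h(h-1)/2}\le 2^{h(h+1)/2}$.
\end{proof}

We now fix the setting of Theorem~\ref{Root}. Let $n=2m$, let $d\ge1$, and assume that $g=m-d-2$ is positive. Let $C\subseteq A^n$ be a comma-free code with $M_n(\sigma)$ words. Choose a letter $0\in A$, and put $B=A\setminus\{0\}$.

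A \emph{block} is a word $w=w_0w_1\cdots w_{d+1}$ in $B^{d+2}$. For $0\le j\le d$ we write
\[
w_{\le j}=w_0\cdots w_j,\qquad w_{>j}=w_{j+1}\cdots w_{d+1}.
\]
If $u$ and $v$ are distinct blocks, then $u0^gv0^g$ is primitive. Indeed, a nontrivial cyclic shift fixing it would interchange the two runs of zeros, and hence interchange $u$ and $v$. So exactly one of its conjugates lies in $C$.

\begin{defn}\label{Arcs}
Let $u$ and $v$ be distinct blocks.
\begin{enumerate}
\item For $0\le i\le g$, we write $u\to_i v$ if $0^iu0^gv0^{g-i}\in C$. We call this an \emph{arc} with \emph{label} $i$, tail $u$ and head $v$. We write $u\to v$ if $u\to_i v$ for some $i$.
\item For $0\le j\le d$, the pair $\{u,v\}$ is \emph{split in $u$ at $j$} if $u_{>j}0^gv0^gu_{\le j}\in C$.
\end{enumerate}
\end{defn}

These words, together with those obtained by interchanging $u$ and $v$, are all the conjugates of $u0^gv0^g$. Hence exactly one of three things happens: $u\to v$, or $v\to u$, or the pair is split. There are $g+1<m$ labels. We call a set of blocks \emph{unsplit} if no two of its members form a split pair. The arcs make an unsplit set into a tournament.

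The following observations about arcs adapt to blocks the arguments given for letters in \cite{J} and \cite{TGG}.

\begin{prop}\label{ArcRules}\leavevmode
\begin{enumerate}
\item If $u$ is the tail of an arc with label $i$, and $v$ is the head of an arc with label $i$, then there is no arc $v\to u$.
\item An unsplit set of at least $2m$ blocks contains a directed triangle.
\item An unsplit set has at most $t(m)+m$ blocks.
\end{enumerate}
\end{prop}

\begin{proof}
If $v\to_k u$, then $C$ contains the word
\[
0^kv0^gu0^{g-k}=(0^kv0^{g-i})(0^iu0^{g-k}).
\]
Under the hypothesis of Part (1), the first factor is in $S$ and the second is in $P$. This contradicts Proposition~\ref{Basic}.

A tournament with no directed triangle is transitive. So if Part (2) fails, there are blocks $w^1,\dots,w^{2m}$ with $w^a\to w^b$ for all $a<b$. Two of the $m$ arcs $w^{2a-1}\to w^{2a}$ have the same label, say those with indices $a<b$. The arc $w^{2a}\to w^{2b-1}$ then contradicts Part (1).

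For Part (3), let $U_i$ and $V_i$ be the sets of tails and heads of the arcs with label $i$ inside the given set. By Part (1), $|U_i\cap V_i|\le1$. Delete the members of these intersections, at most $m$ blocks in all. If $u\in U_i$ and $v\in V_i$ both remain, then $u\ne v$, and $u\to v$ by Part (1). The arc set of the remaining tournament is therefore a union of at most $m$ products.
\end{proof}

To control split pairs we record a small amount of information about each block.

\begin{defn}\label{Type}
A block $w$ is \emph{live at $j$} if $w_{>j}0^g\in P$ and $0^gw_{\le j}\in S$. Put $H_j(w)=w_{>j}0^gw_{\le j}$, a word of length $m$. If $w$ is not live at $j$, set $\tau_j(w)=*$. Otherwise set
\[
\tau_j(w)=\begin{cases}
0&\text{if } H_j(w)\notin S,\\
1&\text{if } H_j(w)\in S\cap P,\\
2&\text{if } H_j(w)\in S\setminus P.
\end{cases}
\]
The \emph{type} of $w$ is $(\tau_0(w),\dots,\tau_d(w))$. There are at most $4^{d+1}$ types.
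\end{defn}

\begin{prop}\label{SplitRules}
Suppose that $\{u,v\}$ is split in $u$ at $j$, and let $w$ be a block of the same type as $u$.
\begin{enumerate}
\item If $w_{\le j}=u_{\le j}$, then there is no arc $v\to w$.
\item If $w_{>j}=u_{>j}$, then there is no arc $w\to v$.
\item The two \emph{crossed blocks} $v_{\le j}u_{>j}$ and $u_{\le j}v_{>j}$ do not both have the type of $u$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c=u_{>j}0^gv0^gu_{\le j}\in C$. This word shows that $u$ is live at $j$, and hence so is every block of the same type.

In Part (1), an arc $v\to_i w$ would give the codeword
\[
(0^iv0^gu_{\le j})(w_{>j}0^{g-i}).
\]
The first factor is a proper suffix of $c$, and the second is in $P$ because $w$ is live at $j$. In Part (2), an arc $w\to_i v$ would give the codeword
\[
(0^iw_{\le j})(u_{>j}0^gv0^{g-i}).
\]
Here the first factor is in $S$ because $w$ is live at $j$, and the second is a proper prefix of $c$. Both cases contradict Proposition~\ref{Basic}.

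For Part (3), observe that
\begin{equation}\label{Halves}
c=H_j(v_{\le j}u_{>j})\,H_j(u_{\le j}v_{>j}).
\end{equation}
Suppose both crossed blocks have the type of $u$. Then $\tau_j(u)\ne2$ because the first factor is in $P$, and $\tau_j(u)\neq 0$ because the second is in $S$. So $\tau_j(u)=1$, and both factors lie in $S\cap P$. Again this contradicts Proposition~\ref{Basic}.
\end{proof}

\begin{cor}\label{OneLetter}
Two blocks of the same type that differ in exactly one position are joined by an arc.
\end{cor}

\begin{proof}
For every $j$, the crossed blocks are the two given blocks in some order. By Part (3) of Proposition~\ref{SplitRules}, the pair is not split.
\end{proof}

Finally we need large sets of words that are closed under truncation. Given $z\in B^d$, define for $x=x_1\cdots x_d\in B^d$ and $0\le p\le d$
\[
x^{(p)}=x_1\cdots x_p\,z_{p+1}\cdots z_d.
\]
A set $X\subseteq B^d$ is \emph{$z$-closed} if $x^{(p)}\in X$ for all $x\in X$ and all $p$. The next lemma is a standard minimum-degree argument.

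\begin{lem}\label{Closed}
Let $B$ be nonempty, and let $Y\subseteq B^d$ satisfy $|Y|\ge |B|^d/K$, where $K\geq 1$. For some $z$, the set $Y$ has a $z$-closed subset with at least $\bigl(|B|/(dK)\bigr)^d$ elements.
\end{lem}

\begin{proof}
Put $b=|B|/(dK)$. A \emph{line} is a set of $|B|$ words that agree outside one position; there are at most $d|B|^{d-1}$ lines. As long as some line meets the current set in at least one but fewer than $b$ words, delete those words. Each line is used at most once, so fewer than $|B|^d/K$ words are deleted. What remains is a nonempty set $Y'\subseteq Y$ such that every line meeting $Y'$ contains at least $b$ of its words.

Choose $z\in Y'$, and let $X$ be the set of $x$ such that $x^{(0)},\dots,x^{(d)}$ all lie in $Y'$. Then $X\subseteq Y$, and $X$ is $z$-closed. If $x_1,\dots,x_{p-1}$ have been chosen with $x^{(p-1)}\in Y'$, there are at least $b$ choices of $x_p$ with $x^{(p)}\in Y'$. Hence $|X|\ge b^d$.
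\end{proof}

\section{Proofs of Theorem~\ref{Main} and Theorem~\ref{Root}}

We will use the two end letters of a block to prescribe the directions of arcs, whatever the $d$ middle letters may be. Subscripts on $\gamma$ are read modulo $3$.

\begin{defn}\label{Frame}
A \emph{frame} for $x\in B^d$ consists of distinct letters $\alpha,\beta\in B$, distinct letters $\gamma_0,\gamma_1,\gamma_2\in B$, a type $\tau$, and labels $i,i_0,i_1,i_2$, such that for $s=0,1,2$:
\begin{enumerate}
\item the blocks $\alpha x\gamma_s$ and $\beta x\gamma_s$ have type $\tau$;
\item $\alpha x\gamma_s\to_i\beta x\gamma_s$;
\item $\beta x\gamma_s\to_{i_s}\beta x\gamma_{s+1}$.
\end{enumerate}
\end{defn}

Both theorems rest on the following statement.

\begin{prop}\label{Key}
Let $X\subseteq B^d$ be $z$-closed, and suppose that its members have a common frame, with notation as above. Then the set
\[
\{\beta x\gamma_s : x\in X,\ s=0,1,2\}
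\]
is unsplit.
\end{prop}

\begin{proof}
All the blocks $\alpha x\gamma_s$ and $\beta x\gamma_s$ with $x\in X$ have type $\tau$. The labels of the frame do not depend on $x$, so Part (1) of Proposition~\ref{ArcRules} gives the following for all $x,y\in X$ and all $r,s$:
\begin{align}
&\text{if $\{\alpha x\gamma_r,\ \beta y\gamma_s\}$ is not split, then }\alpha x\gamma_r\to\beta y\gamma_s;\label{Left}\\
&\text{if $\{\beta y\gamma_s,\ \beta x\gamma_{s+1}\}$ is not split, then }\beta y\gamma_s\to\beta x\gamma_{s+1}.\label{Right}
\end{align}

We first compare two truncations of one word. We claim that for all $x\in X$ and all $r,s$,
\begin{equation}\label{Nested}
\alpha x^{(p)}\gamma_r\to\beta x^{(q)}\gamma_s\qquad(0\le p\le q\le d).
\end{equation}
The proof is by induction on $q-p$. Put $u=\alpha x^{(p)}\gamma_r$ and $v=\beta x^{(q)}\gamma_s$. By \eqref{Left} it is enough to show that $\{u,v\}$ is not split. Suppose it is split at $j$, in one of its two blocks.

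If $j\le p$, the crossed blocks are $\beta x^{(p)}\gamma_r$ and $\alpha x^{(q)}\gamma_s$. If $j\ge q$, they are $\beta x^{(q)}\gamma_r$ and $\alpha x^{(p)}\gamma_s$. In either case both have type $\tau$, contrary to Part (3) of Proposition~\ref{SplitRules}. This settles the case $q-p\le1$, and in general it leaves $p<j<q$.

If the pair is split in $u$, take $w=\alpha x^{(j)}\gamma_r$. Then $w_{>j}=u_{>j}$, and $w\to v$ by induction. This contradicts Part (2) of Proposition~\ref{SplitRules}. If the pair is split in $v$, take $w=\beta x^{(j)}\gamma_s$. Then $w_{\le j}=v_{\le j}$, and $u\to w$ by induction. This contradicts Part (1) of that proposition, with $u$ and $v$ interchanged. Thus \eqref{Nested} holds.

Now let $\ell(x)$ be the least $p$ for which $x=x^{(p)}$. Suppose the proposition is false. Among the split pairs
\[
u=\beta x\gamma_r,\qquad v=\beta y\gamma_s\qquad(x,y\in X),
\]
choose one with $\ell(x)+\ell(y)$ as small as possible. By symmetry we may assume that it is split in $u$, at $j$ say.

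If $j\ge\ell(x)$, take $w=\alpha y^{(j)}\gamma_r$. Then
\[
w_{>j}=z_{j+1}\cdots z_d\,\gamma_r=u_{>j}.
\]
Applying \eqref{Nested} to $y$, with $p=j$ and $q=d$, gives $w\to v$. This contradicts Part (2) of Proposition~\ref{SplitRules}.

If $j<\ell(x)$, take $w=\beta x^{(j)}\gamma_{s+1}$. Then $w\ne v$, since their last letters differ. As $\ell(x^{(j)})\le j<\ell(x)$, minimality shows that $\{v,w\}$ is not split. Hence $v\to w$ by \eqref{Right}. But $w_{\le j}=u_{\le j}$, so this contradicts Part (1) of Proposition~\ref{SplitRules}.
\end{proof}

It remains to show that frames exist, and that few of them are needed. Put
\begin{equation}\label{Constants}
T=4^{d+1},\qquad Q=2T^3m,\qquad R=2mQ,\qquad K=QR^3m^3.
\end{equation}
Since $Q=2^{6d+7}m$, we have
\begin{equation}\label{Kvalue}
K=8Q^4m^6=2^{24d+31}m^{10}=2^{24d+21}n^{10}.
\end{equation}

\begin{lem}\label{Frames}
If $|B|\ge R$, then at least $|B|^d/K$ words of $B^d$ have a common frame.
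\end{lem}

\begin{proof}
Fix subsets $B_1,B_2\subseteq B$, not necessarily disjoint, with $|B_1|=T+1$ and $|B_2|=R$. Let $x\in B^d$. For each $\gamma\in B_2$, two of the $T+1$ blocks $\lambda x\gamma$ with $\lambda\in B_1$ have the same type $\tau$. By Corollary~\ref{OneLetter} they are joined by an arc, which we write as $\alpha x\gamma\to_i\beta x\gamma$.

There are at most $(T+1)T\cdot T\cdot m\le Q$ possibilities for $(\alpha,\beta,\tau,i)$. So one of them occurs for at least $R/Q=2m$ letters $\gamma$. The corresponding blocks $\beta x\gamma$ have type $\tau$ and differ only in the last position. They form an unsplit set by Corollary~\ref{OneLetter}, and Part (2) of Proposition~\ref{ArcRules} gives a directed triangle among them. Its last letters and its labels complete a frame for $x$.

Thus every $x$ has a frame with $\alpha,\beta\in B_1$ and $\gamma_0,\gamma_1,\gamma_2\in B_2$. There are at most $QR^3m^3=K$ possibilities for such a frame, and the lemma follows.
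\end{proof}

\begin{proof}[Proof of Theorem~\ref{Root}]
The hypothesis $n\ge2d+6$ says that $g\ge1$. By \eqref{Kvalue}, we must show that
\[
|B|\le dK\bigl(t(m)+m\bigr)^{1/d}.
\]
This is clear if $|B|<R$, because $R\le K$. Otherwise Lemmas~\ref{Frames} and~\ref{Closed} give a word $z$ and a $z$-closed set $X$, whose members have a common frame, with $|X|\ge\bigl(|B|/(dK)\bigr)^d$. By Proposition~\ref{Key}, the blocks $\beta x\gamma_0$ with $x\in X$ form an unsplit set. Part (3) of Proposition~\ref{ArcRules} now yields
\[
\left(\frac{|B|}{dK}\right)^d\le|X|\le t(m)+m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
For $n\le6$ the statement follows from Jiggs' bound, quoted in the Introduction. Let $n=2m\ge8$, and suppose that $W_n(\sigma)=M_n(\sigma)$. Define the integer $h$ by $m<2^h\le n$, and put $d=\lceil h/7\rceil$. Then $h\ge3$ and $d+3\le h+1\le2^{h-1}\le m$, so Theorem~\ref{Root} applies.

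By Proposition~\ref{Halving}, $t(m)+m\le2^{h(h+1)/2+1}$. Since $d\geq h/7$ and $d\geq1$,
\[
\bigl(t(m)+m\bigr)^{1/d}\le2^{7(h+1)/2+1}.
\]
Using $d\le2^{(d+1)/2}$ and $d\le(h+6)/7$, we also have
\[
d\,2^{24d}\le2^{(49d+1)/2}\le2^{(7h+43)/2}.
\]
Theorem~\ref{Root} therefore gives
\[
\sigma-1\le2^{7h+47}n^{10}\le2^{47}n^{17}.
\]
Since $2^{47}+1<7^{17}$, we conclude that $\sigma<(7n)^{17}$.
\end{proof}

The hypothesis $|C|=M_n(\sigma)$ was used only to ensure that each word $u0^gv0^g$ has a conjugate in $C$. Such a word has $2d+4$ letters other than $0$. The proof therefore also locates a missing conjugacy class.

\begin{cor}
Let $n\ge8$ be even, let $\sigma\ge(7n)^{17}$, and fix a letter $0\in A$. For every comma-free code $C\subseteq A^n$ there is a primitive word of length $n$, with at most $\frac27\log_2n+6$ letters other than $0$, that has no conjugate in $C$.
\end{cor}

\begin{remark}
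In Lemmas~\ref{Closed} and~\ref{Frames} we pass to words in which one letter can be changed without changing a colour, here the frame. This device is familiar from Shelah's proof of the Hales--Jewett theorem \cite{Sh}. Proposition~\ref{Key} needs the frame to be constant only along the $d+1$ truncations of each word, and not on a whole subcube. This is why the loss for each letter is only $dK$, which is polynomial in $n$ when $d=O(\log n)$.
\end{remark}

We have not optimised the exponent $17$, and Theorem~\ref{Main} is numerically better than the bound of \cite{TGG} only for large $n$. Our results do not determine the exact number of letters at which equality in \eqref{Witt} first fails. Any use of Part (2) of Proposition~\ref{ArcRules} on single letters requires an alphabet of size at least $n$. In particular, the argument does not decide whether equality can hold for arbitrarily large even $n$ over a fixed alphabet of at least two letters.

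\begin{thebibliography}{99}

\bibitem{CSS} K.~L. Collins, P.~W. Shor and J.~R. Stembridge, \emph{A lower bound for $0,1,*$ tournament codes}, Discrete Math. \textbf{63} (1987), 15--19.

\bibitem{E} W.~L. Eastman, \emph{On the construction of comma-free codes}, IEEE Trans. Inform. Theory \textbf{11} (1965), 263--267.

\bibitem{GGW} S.~W. Golomb, B.~Gordon and L.~R. Welch, \emph{Comma-free codes}, Canad. J. Math. \textbf{10} (1958), 202--209.

\bibitem{J} B.~H. Jiggs, \emph{Recent results in comma-free codes}, Canad. J. Math. \textbf{15} (1963), 178--187.

\bibitem{L} V.~I. Levenshtein, \emph{Combinatorial problems motivated by comma-free codes}, J. Combin. Des. \textbf{12} (2004), 184--196.

\bibitem{vL} J.~H. van Lint, \emph{$\{0,1,*\}$ distance problems in combinatorics}, Surveys in Combinatorics 1985, London Math. Soc. Lecture Note Ser., vol.~103, Cambridge Univ. Press, 1985, pp.~113--135.

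\bibitem{PR} D.~Perrin and C.~Reutenauer, \emph{Hall sets, Lazard sets and comma-free codes}, Discrete Math. \textbf{341} (2018), 232--243.

\bibitem{Sch} R.~A. Scholtz, \emph{Maximal and variable word-length comma-free codes}, IEEE Trans. Inform. Theory \textbf{15} (1969), 300--306.

\bibitem{Sh} S.~Shelah, \emph{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. \textbf{1} (1988), 683--697.

\bibitem{TGG} B.~Tang, S.~W. Golomb and R.~L. Graham, \emph{A new result on comma-free codes of even word-length}, Canad. J. Math. \textbf{39} (1987), 513--526.

\end{thebibliography}

\end{document}
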